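\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}
\title[A short proof of Denisov's theorem]{A short proof of Denisov's
theorem on the absolutely continuous spectrum of multidimensional
Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the a.c.\ spectrum of $-\Delta+\dv Q$ in
$\R^3$ is $[0,\infty)$ when $Q$ and $\dv Q$ are
$O(|x|^{-1/2-\varepsilon})$. It rests on one integration by parts and
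one first-order differential inequality, and it applies even if
$\dv Q$ is merely bounded.
\end{abstract}
\maketitle

Let $V$ be a bounded real function, and let
\[
H=-\Delta+V
\]
act in $L^2(\R^d)$. Simon \cite{Simon} conjectured that the a.c.\
spectrum of $H$ covers the positive half-line whenever
$\int V^2(x)(1+|x|)^{1-d}\,dx<\infty$. This is true for $d=1$, by a
theorem of Deift and Killip \cite{DK}. For $d\ge2$, Becker and Yang
\cite{BY} have recently given a counterexample. The known positive
results use additional structure of $V$, such as oscillation or angular
regularity; see \cite{LNS,Per} and the survey \cite{Dsurvey}. One of
them is Denisov's theorem \cite[Theorem 3.1]{D04}: if $d=3$ and
\begin{equation}\label{denisov}
V=\dv Q,\qquad |Q(x)|+|\dv Q(x)|\le C(1+|x|)^{-1/2-\varepsilon},
\qquad \varepsilon>0,
\end{equation}
then $\sigma_{ac}(H)=[0,\infty)$.

We know of two proofs, both based on a detailed study of the Green's
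function at infinity. The one in \cite{D04} sums a perturbation series
with pointwise kernel estimates. It then uses a trace-class argument,
approximation by compactly supported potentials, harmonic measure in a
thin triangle, and semicontinuity of the entropy. The one in \cite{D19}
allows a square summable majorant in \eqref{denisov}. It uses a priori
estimates for Helmholtz-type equations to find the asymptotics of the
Green's function, the behavior of the resulting amplitude at large
complex momenta, and a harmonic majorant for this amplitude. Other
methods either need control of the negative eigenvalues \cite{LNS,Saf}
or give the result for almost every coupling constant \cite{D08}.

The proof below needs no spatial asymptotics (and does not recover
those of \cite{D04,D19}). It works with $H$ itself, without truncating
the potential or making it small. The first section isolates the two
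properties of $V$ that are used and explains the idea. In the second
section we prove an upper and a lower bound for the resolvent, each from
one of these properties. The theorem is deduced in the third section,
and the fourth contains examples. We work in $\R^3$; the changes needed
in other dimensions are listed after the proof.

We use the following notation. The scalar product in $L^2(\R^3)$ is
$(f,g)=\int f\bar g\,dx$ and the norm is $\|\cdot\|$. We write $r=|x|$
and denote by $\langle g\rangle(r)$ the mean value of $g$ over the
sphere of radius $r$ centered at the origin. Divergence is understood in
the sense of distributions. The quadratic form of $H$ is
\[
h[w]=\int\bigl(|\nabla w|^2+V|w|^2\bigr)\,dx,\qquad w\in W^{1,2}(\R^3).
\]
The domain $\Omega=\C\setminus[-\|V\|_\infty,\infty)$ is connected and
does not meet the spectrum of $H$. For $z\in\Omega$ we write
\[
z=k^2,\qquad k=\tau+i\delta,\qquad \delta>0,
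\]
so that $k$ is analytic in $z$. Throughout, $f$ is a fixed nonnegative
function in $L^2(\R^3)$, supported in the unit ball and not equal to
zero. Its spectral measure is $\sigma_f$, the density of the a.c.\ part
of $\sigma_f$ is $\sigma_f'$, and
\[
u=u(x,z)=(H-z)^{-1}f,\qquad
m(z)=(u,f)=\int\frac{d\sigma_f(E)}{E-z}.
\]
Positive constants $c,C$ may depend on $V$ and $f$ and may change from
line to line.

\section{Introduction}

We shall use only the following two properties of the bounded potential
$V$.

\begin{itemize}
\item[(A)] There is a bounded function $p\ge0$ in $L^1(0,\infty)$,
tending to zero at infinity, such that
\[
h[w]\ge-\int p(|x|)\,|w|^2\,dx\qquad\text{for all }w\in W^{1,2}(\R^3).
\]
\item[(B)] $\displaystyle\sup_{R>1}\int_1^R\langle V\rangle(r)\,dr<\infty$.
\end{itemize}

\begin{proposition}
Let $V=\dv Q+V_1$ be real and bounded. Suppose that
$|Q(x)|^2+|V_1(x)|\le p(|x|)$, where $p\in L^1(0,\infty)$ is bounded and
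tends to zero at infinity. Then {\rm(A)} and {\rm(B)} hold. In
particular, they hold under \eqref{denisov}.
\end{proposition}

\begin{proof}
For $w\in C_c^\infty(\R^3)$ we have
$\int V|w|^2=-\int Q\cdot\nabla|w|^2+\int V_1|w|^2$. Since
$2|Q||w||\nabla w|\le|\nabla w|^2+|Q|^2|w|^2$,
\begin{equation}\label{form}
\Bigl|\int V|w|^2\,dx\Bigr|\le
\int\bigl(|\nabla w|^2+p(|x|)|w|^2\bigr)\,dx.
\end{equation}
By density this holds for all $w\in W^{1,2}(\R^3)$, and (A) follows. Now
take $w=\eta(r)/r$, where $\eta$ is continuous, equals $1$ on $[1,R]$,
vanishes outside $[1/2,R+1]$, and is linear on the two remaining
intervals. Then \eqref{form} becomes
\[
\Bigl|\int_0^\infty\langle V\rangle\,\eta^2\,dr\Bigr|\le
\int_0^\infty\bigl((\eta'-\eta/r)^2+p\,\eta^2\bigr)\,dr.
\]
The right side is bounded uniformly in $R$, and the integral on the left
differs from $\int_1^R\langle V\rangle\,dr$ by at most $2\|V\|_\infty$.
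This gives (B).
\end{proof}

Here is the idea. Suppose we have an analytic function $a\not\equiv0$
with $|a|^2\le C\Im m$ just above an interval of the positive half-line.
Then $a$ has nonzero boundary values almost everywhere on the interval,
and so $\sigma_f'>0$ there. A natural candidate for $a$ is the
coefficient of the outgoing wave $e^{ikr}/r$ in $u$. We do not have to
prove that this coefficient exists: any subsequential limit of averages
of $re^{-ikr}u$ will do. An upper bound for these averages comes from
(A). To see that the limit is not identically zero, one value of $z$ is
enough. We take $z$ negative, where $u$ is positive, and use (B).

The outline is Denisov's. The analytic amplitude was introduced in
\cite{D04}, following Killip \cite{Killip}, and the harmonic majorant
and Hardy space argument appear in \cite{D19}. The simplification lies
in how the two bounds are obtained. For imaginary $k$,
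Lemma~\ref{identity} below is Agmon's identity \cite{Agmon}, a relative
of the Combes--Thomas method \cite{CT}. For general $k$ it is a
stationary form of the energy identity for the wave equation; related
a priori estimates are used in \cite{D08,D19}. Our point is that a
suitable weight in this identity gives the majorant at once. The lower
bound starts from an equation for the logarithm of $u$ that is written
down in \cite[Section 4]{D04}, though not used in the proof there. We
observe that, for a lower bound, its nonlinear term can be discarded.
Reduction to the spherical mean of $V$ goes back to \cite{LNS}.
Positivity and Jensen's inequality were used for a similar purpose, via
a Feynman--Kac formula, by Denisov and Kupin \cite{DKu}; see also
\cite{GH} for lower bounds on perturbed Green's functions. For the link
between the divergence form of $V$ and inequalities like \eqref{form},
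see \cite{DaK,MV}.

\section{Two bounds for the resolvent}

We first show that a certain weighted energy of $u$ does not depend on
the weight.

\begin{lemma}\label{identity}
Let $z\in\Omega$. Let $\rho$ be a bounded real Lipschitz function on
$\R^3$ that vanishes on the unit ball, and put $w=e^{-ik\rho}u$. Then
\[
\mathcal E(\rho):=h[w]+|k|^2\int\bigl(1-|\nabla\rho|^2\bigr)|w|^2\,dx
\]
is independent of $\rho$.
\end{lemma}

\begin{proof}
Multiply $(H-k^2)u=f$ by the $W^{1,2}$ function
$e^{2\delta\rho}\bar u=e^{-ik\rho}\bar w$ and integrate by parts. Since
$u=e^{ik\rho}w$, and $\rho=0$ on the support of $f$, we get
\[
\int\Bigl[(\nabla w+ikw\nabla\rho)\cdot(\nabla\bar w-ik\bar w\nabla\rho)
+(V-k^2)|w|^2\Bigr]\,dx=(f,u).
\]
After expanding the product, this reads
\[
h[w]-k^2\int\bigl(1-|\nabla\rho|^2\bigr)|w|^2\,dx
+2k\int\nabla\rho\cdot\Im(\bar w\nabla w)\,dx=(f,u).
\]
Multiply by $\bar k$ and take imaginary parts. The third term drops out,
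leaving $-\delta\,\mathcal E(\rho)=\Im\bigl[\bar k\,(f,u)\bigr]$.
\end{proof}

The choice $\rho\approx|x|$ captures the full decay $e^{-\delta|x|}$ of
$u$. We take the slope of $\rho$ slightly below $1$, so that the term
$1-|\nabla\rho|^2$ absorbs $p$. Because $p$ is integrable, this changes
the weight only by a bounded factor.

\begin{theorem}\label{upper}
Assume {\rm(A)} and let $0<\alpha<\beta$. There are constants $r_0$ and
$C$ such that
\[
\frac1R\int_{r_0<|x|<R}e^{2\delta|x|}|u|^2\,dx\le C\delta\|u\|^2
\]
for all $z\in\Omega$ with $\alpha\le|k|\le\beta$ and all
$R\ge\max(r_0,2/\delta)$.
\end{theorem}

\begin{proof}
Choose $r_0\ge1$ so that $p(r)\le\alpha^2/2$ for $r>r_0$. Define a
radial weight $\rho$ by $\rho(0)=0$ and
\[
\rho'(r)=1-\frac{p(r)}{\alpha^2}-\frac1{\delta R}\quad
\text{for }r_0<r<R,\qquad \rho'(r)=0\quad\text{otherwise}.
\]
Then $0\le\rho'\le1$, so
$|k|^2(1-\rho'^2)-p\ge\alpha^2(1-\rho')-p$. The last expression equals
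$\alpha^2/(\delta R)$ for $r_0<r<R$ and is positive for $r>R$. For
$r<r_0$ it is at least $-\|p\|_\infty$, and there $w=u$. Hence (A) and
Lemma~\ref{identity} give
\begin{equation}\label{main}
\frac{\alpha^2}{\delta R}\int_{r_0<|x|<R}|w|^2\,dx-\|p\|_\infty\|u\|^2
\le\mathcal E(\rho)=\mathcal E(0).
\end{equation}
By the spectral theorem,
$\|u\|^2\ge\int(|E|+\beta^2)^{-2}\,d\sigma_f(E)>0$. Thus
$\|f\|\le C\|u\|$, and
\[
\mathcal E(0)=h[u]+|k|^2\|u\|^2=(f,u)+(k^2+|k|^2)\|u\|^2\le C\|u\|^2.
\]
Finally, for $r_0<r<R$,
\[
\delta\bigl(r-\rho(r)\bigr)\le
\beta\bigl(r_0+\alpha^{-2}\|p\|_{1}\bigr)+1,
\]
so that $e^{2\delta r}|u|^2\le Ce^{2\delta\rho}|u|^2=C|w|^2$.
Substituting the last two bounds in \eqref{main} proves the theorem.
\end{proof}

Next we show that at a negative energy $u$ is, on average, no smaller
than a multiple of the free Green's function.

\begin{theorem}\label{lower}
Assume {\rm(B)}. Fix $\kappa>\|V\|_\infty^{1/2}$ and let
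$u=u(x,-\kappa^2)$. There is $c>0$ such that
\[
re^{\kappa r}\langle u\rangle(r)\ge c\qquad\text{for all }r\ge2.
\]
\end{theorem}

\begin{proof}
Put $b=\|V\|_\infty$, $\lambda=(\kappa^2+b)^{1/2}$ and
$G=(-\Delta+\lambda^2)^{-1}$. Since $0\le b-V\le2b<\lambda^2$, the
series $u=\sum_{n\ge0}[G(b-V)]^nGf$ converges in $L^2$ and its terms are
nonnegative. Keeping only the first term, we find
\begin{equation}\label{crude}
u(x)\ge\int\frac{e^{-\lambda|x-y|}}{4\pi|x-y|}f(y)\,dy
\ge\frac{e^{-\lambda(r+1)}}{4\pi(r+1)}\,\|f\|_1>0.
\end{equation}
For $r>1$ we may therefore write $u=r^{-1}e^{-\kappa r+\mu}$ with real
$\mu$. As $u\in W^{2,2}(\R^3)$, the function $u$ is continuous and
$\nabla u\in L^4$, so $\mu\in W^{2,2}_{\rm loc}(\{r>1\})$. The equation
$\Delta u=(V+\kappa^2)u$ takes the form
\begin{equation}\label{riccati}
\Delta\mu+|\nabla\mu|^2-\Bigl(2\kappa+\frac2r\Bigr)\partial_r\mu=V,
\qquad r>1.
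\end{equation}
Let $M=\langle\mu\rangle$. Drop the nonnegative term $|\nabla\mu|^2$ and
average over spheres. Since $\langle\Delta\mu\rangle=M''+2M'/r$, we
obtain
\[
M''-2\kappa M'\le\langle V\rangle.
\]
Integrating from $2$ to $r$ and using (B), we find a constant $C_1$ with
$M'-2\kappa M\le2\kappa C_1$ for $r\ge2$. In other words,
$e^{-2\kappa r}(M+C_1)$ is nonincreasing on $[2,\infty)$. Its limit at
infinity is nonnegative, because $M(r)\ge-Cr$ by \eqref{crude}. Hence
$M\ge-C_1$ on $[2,\infty)$, and Jensen's inequality gives
\[
re^{\kappa r}\langle u\rangle=\langle e^{\mu}\rangle\ge e^{M}\ge e^{-C_1}.
\qedhere
\]
\end{proof}

\section{Absolutely continuous spectrum}

We need two classical facts about boundary values.

\begin{itemize}
\item[(i)] For almost every $E\in\R$, we have
$\Im m(E+iy)\to\pi\sigma_f'(E)$ as $y\downarrow0$ (Fatou's theorem).
\item[(ii)] Let $I\subset\R$ be a bounded open interval and let $D$ be
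the open half-disc in the upper half-plane with diameter $I$. If
$F\not\equiv0$ is bounded and analytic in $D$, then
$F(E)=\lim_{y\downarrow0}F(E+iy)$ exists for almost every $E\in I$, and
$\ln|F(E)|\in L^1_{\rm loc}(I)$.
\end{itemize}
For the unit disc and nontangential limits, (ii) is
\cite[Theorem 2.2]{Duren}. It carries over to $D$ because a conformal
map of $D$ onto the disc extends conformally across $I$.

\begin{theorem}\label{ac}
Let $V$ be a bounded real potential satisfying {\rm(A)} and {\rm(B)};
in particular, $V$ may be any potential satisfying \eqref{denisov}. Then
\[
\sigma_{ac}(H)=[0,\infty).
\]
Moreover, $\int_J\ln\sigma_f'(E)\,dE>-\infty$ for every compact interval
$J\subset(0,\infty)$.
\end{theorem}

\begin{proof}
For $n=1,2,\dots$ consider the functions
\[
a_n(z)=\frac1n\int_{n/2<|x|<n}\frac{e^{-ik|x|}}{|x|}\,u(x,z)\,dx,
\]
which are analytic in $\Omega$. By the Cauchy--Schwarz inequality and
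Theorem~\ref{upper},
\begin{equation}\label{an}
|a_n(z)|^2\le\frac{2\pi}n\int_{n/2<|x|<n}e^{2\delta|x|}|u|^2\,dx
\le C(\alpha,\beta)\,\delta\|u\|^2
\end{equation}
whenever $\alpha\le|k|\le\beta$ and $n\ge\max(2r_0,2/\delta)$. So the
sequence $a_n$ is bounded on each compact subset of $\Omega$. By
Montel's theorem, a subsequence converges in $\Omega$ to an analytic
function $a$. By Theorem~\ref{lower}, for $n\ge4$,
\[
a_n(-\kappa^2)=\frac{4\pi}n\int_{n/2}^n re^{\kappa r}\langle u\rangle(r)\,dr
\ge2\pi c.
\]
Thus $a(-\kappa^2)\ne0$. Since $\Omega$ is connected, $a$ does not
vanish identically on any open subset of $\Omega$.

Choose a bounded open interval $I\supset J$ whose closure lies in
$(0,\infty)$, and let $D$ be as in (ii). On $D$, both $|k|$ and $\tau$
lie between two positive constants, and
$\Im m(z)=\|u\|^2\Im z=2\tau\delta\|u\|^2$. Passing to the limit in
\eqref{an}, we get
\[
|a(z)|^2\le C\Im m(z),\qquad z\in D.
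\]
Since $|m+i|\ge1+\Im m$, the analytic function $F=a^2/(m+i)\not\equiv0$
satisfies
\[
|F|\le C\min(1,\Im m)\qquad\text{in }D.
\]
By (i) and (ii), $\sigma_f'\ge c|F|$ almost everywhere on $I$, and
$\ln|F|$ is integrable on $J$. This proves the second assertion. It
follows that $\sigma_f'>0$ almost everywhere on $(0,\infty)$, and hence
$[0,\infty)\subset\sigma_{ac}(H)$.

For the opposite inclusion, note that $H+p(|x|)\ge0$ by (A), and that
$p(|x|)$ is bounded and vanishes at infinity. By Weyl's theorem on
relatively compact perturbations \cite[Section XIII.4]{RS},
$\sigma_{ac}(H)\subset\sigma_{ess}(H)=\sigma_{ess}(H+p(|x|))\subset[0,\infty)$.
\end{proof}

\begin{remark}
The radius of the ball supporting $f$ plays no role. The proof also
works in every dimension $d\ge2$, with Lemma~\ref{identity} and
Theorem~\ref{upper} unchanged. Replace the factor $1/r$ by
$r^{-(d-1)/2}$ in the test function of the Proposition and in the
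definitions of $\mu$ and $a_n$. In \eqref{riccati}, $2/r$ becomes
$(d-1)/r$, which again cancels on averaging, and $V$ acquires the term
$(d-1)(d-3)/(4r^2)$, which does not affect (B). In \eqref{crude}, use
that the kernel of $G$ is at least $ce^{-(\lambda+1)|x-y|}$. The
required smoothness of $\mu$ follows from interior elliptic regularity.
\end{remark}

\section{Applications}

\begin{example}
Let $V=\dv Q+V_1$ be real and bounded, and suppose that
\[
\sum_{n\ge0}\ \sup_{n\le|x|<n+1}\bigl(|Q(x)|^2+|V_1(x)|\bigr)<\infty.
\]
The Proposition applies with a step function $p$, so
$\sigma_{ac}(H)=[0,\infty)$. This contains \cite[Theorem 1.1]{D19},
where $V_1=0$ and $\dv Q$ is also required to decay. It also covers the
short-range perturbations discussed at the end of
\cite[Section 3]{D04}.
\end{example}

\begin{example}
Remark 1 in \cite[Section 2]{D04} suggests that the decay of $\dv Q$ in
\eqref{denisov} could be replaced by boundedness. Theorem~\ref{ac}
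confirms this for the a.c.\ spectrum. For instance, take
\[
V=\cos\Phi,\qquad \Phi(x)=x_1(1+|x|^2)^{\gamma/2},\qquad\gamma>1/2,
\]
which does not decay at all. Here
$\partial_1\Phi\ge(1+|x|^2)^{\gamma/2}$ and
$|\partial_1^2\Phi|\le C(1+|x|)^{\gamma-1}$. Hence $V=\dv Q+V_1$ with
\[
Q=\Bigl(\frac{\sin\Phi}{\partial_1\Phi},0,0\Bigr)=O(|x|^{-\gamma}),\qquad
V_1=\frac{\partial_1^2\Phi}{(\partial_1\Phi)^2}\,\sin\Phi=O(|x|^{-1-\gamma}),
\]
and $\sigma_{ac}(H)=[0,\infty)$.
\end{example}

\begin{example}
Let $V\ge0$ be bounded, with $\int V(x)(1+|x|)^{-2}\,dx<\infty$. Then
(B) holds, and so does (A) with $p=0$. We recover a known result (see
\cite{DKu,Dsurvey}): $\sigma_{ac}(H)=[0,\infty)$ for such potentials.
\end{example}

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of
Solutions of Second-Order Elliptic Equations}, Mathematical Notes 29,
Princeton University Press, 1982.

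\bibitem{BY} S. Becker, M. Yang, Lenses make many points: pure point
spectrum disproves Simon's $L^2$ conjecture, arXiv:2610.31637.

\bibitem{CT} J.-M. Combes, L. Thomas, Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"odinger operators, Comm. Math.
Phys. 34 (1973), 251--270.

\bibitem{DaK} D. Damanik, R. Killip, Half-line Schr\"odinger operators
with no bound states, Acta Math. 193 (2004), 31--72.

\bibitem{DK} P. Deift, R. Killip, On the absolutely continuous spectrum
of one-dimensional Schr\"odinger operators with square summable
potentials, Comm. Math. Phys. 203 (1999), 341--347.

\bibitem{D04} S. A. Denisov, Absolutely continuous spectrum of
multidimensional Schr\"odinger operator, arXiv:math/0408376 (2004).

\bibitem{D08} S. A. Denisov, Schr\"odinger operators and associated
hyperbolic pencils, J. Funct. Anal. 254 (2008); arXiv:0908.3682.

\bibitem{Dsurvey} S. A. Denisov, Multidimensional $L^2$ conjecture: a
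survey, arXiv:1203.4255.

\bibitem{D19} S. A. Denisov, Spatial asymptotics of Green's function for
elliptic operators and applications: a.c. spectral type, wave operators
for wave equation, Trans. Amer. Math. Soc. 371 (2019); arXiv:1707.00430.

\bibitem{DKu} S. Denisov, S. Kupin, It\^o diffusions, modified capacity
and harmonic measure. Applications to Schr\"odinger operators,
arXiv:1012.3785.

\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic
Press, 1970.

\bibitem{GH} A. Grigor'yan, W. Hansen, Lower estimates for a perturbed
Green function, J. Anal. Math. 104 (2008), 25--58.

\bibitem{Killip} R. Killip, Perturbations of one-dimensional
Schr\"odinger operators preserving the absolutely continuous spectrum,
Int. Math. Res. Not. (2002), 2029--2061.

\bibitem{LNS} A. Laptev, S. Naboko, O. Safronov, Absolutely continuous
spectrum of Schr\"odinger operators with slowly decaying and oscillating
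potentials, Comm. Math. Phys. 253 (2005), 611--631.

\bibitem{MV} V. G. Maz'ya, I. E. Verbitsky, The Schr\"odinger operator
on the energy space: boundedness and compactness criteria, Acta Math.
188 (2002), 263--302.

\bibitem{Per} G. Perelman, Stability of the absolutely continuous
spectrum for multidimensional Schr\"odinger operators, Int. Math. Res.
Not. (2005), 2289--2313.

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical
Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{Saf} O. Safronov, The rate of accumulation of negative
eigenvalues to zero and the absolutely continuous spectrum,
arXiv:2208.09039.

\bibitem{Simon} B. Simon, Schr\"odinger operators in the twenty-first
century, in \emph{Mathematical Physics 2000}, Imperial College Press,
2000, 283--288.

\end{thebibliography}

\end{document}
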